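\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\conv}{conv}

\title{The tangent cones and the limits of medial axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the tangent cones of the medial axis of a closed set $X$ at points $a\notin X$. Given the set $K$ of directions from $a$ to its closest points, a closed cone occurs if and only if it satisfies three elementary conditions involving $K$. The answer is the same for closed subsets of Riemannian manifolds, for cut loci of points, conjugate points included, and for smooth convex hypersurfaces. For sets definable in an o-minimal structure, the only further restrictions are definability and empty interior. We also determine all Kuratowski limits of the medial axes of sets converging to a given closed subset of $\Rz^n$, both for arbitrary sequences and for definable families.
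\end{abstract}

\section{Introduction}

The medial axis of a closed set consists of the points having more than one closest point in that set. It entered shape analysis with the work of Blum \cite{Blum}. In Riemannian geometry its closure is the cut locus, and in analysis it is the singular set of a solution of the eikonal equation. Two basic questions about it are what it looks like infinitesimally, and what can happen to it when the set is perturbed. This paper answers both by giving necessary and sufficient conditions.

Ozols \cite{Ozols} described the cut locus near a non-conjugate point. Birbrair and Siersma \cite{BS} showed that the tangent cone of a conflict set is the conflict set of the closest points. For medial axes the corresponding equality is false. Białożyt \cite{Bialozyt} proved that, for a definable set $X$, the tangent cone $C_aM_X$ contains the translated medial axis of the set $m(a)$ of closest points. He obtained equality in the plane, and whenever the diameter of $m$ stays away from zero on $M_X$ near $a$, and he gave an example in $\Rz^3$ where the inclusion is strict. Related lower estimates for semiconvex functions go back to \cite{ACS}. The structure theorems of \cite{AG,MT} describe the cut locus and the medial axis outside sets of small dimension, while the examples of Gluck and Singer \cite{GS} show that the remaining points can be complicated even for smooth data. To our knowledge, the additional part of the tangent cone has not been described before.

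Our main result, Theorem \ref{main}, lists all the cones that occur. On the unit sphere, they are obtained from the cut locus of the set $K$ of minimising directions by adding an arbitrary family of terminal subarcs of shortest arcs from $K$, and taking the closure. Nothing else occurs in any Riemannian manifold. Conversely, each of these cones occurs for a $\mathcal C^\infty$ convex hypersurface, and for the cut locus of a point in a smooth Riemannian sphere. Theorem \ref{definable} gives the classification for definable sets. It covers the frontier of the medial axis, where the inclusion from \cite{Bialozyt} carries no information. Points of $X$ itself, studied in \cite{BD,BBD}, are not classified here (see Remark \ref{onX}).

The instability of the medial axis is surveyed in \cite{ABE}. Stability is known under $\mathcal C^2$ perturbations \cite{CS} and for certain pruned axes \cite{LW}. For general perturbations, Białożyt, Denkowska and Denkowski \cite{BDD} proved that the medial axis of a limit is contained in the lower limit of the medial axes. Theorem \ref{limits} completes this to a characterisation. A closed superset of $M_X$ is a limit of medial axes exactly when, outside $X$, its complement is a union of initial parts of distance minimising rays.

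The necessary conditions are relatives of the invariance of the medial axis under the gradient flow of the distance \cite{Lieutier,ACNS}, and of the splitting property in \cite{AG}. We derive them from Brouwer's theorems. Most of the work lies in the converse statements, because new branches have to be created in prescribed places without creating any others. In the smooth case we use convex duality. In the definable case we enlarge a family of empty balls, guided by the description of the medial axis of a finite union of balls in \cite{AK}.

\emph{Definable} means definable in a fixed o-minimal expansion of the real field, for example semialgebraic. We use definable choice and the basic properties of dimension \cite{vdD}. Limits of sets are Kuratowski limits, and for these and for convex analysis we refer to \cite{RW}. Throughout, $n\geq2$. We write $B(a,r)$ and $\Bl(a,r)$ for the open and the closed ball, $\Bl$ for the closed unit ball, $\Sp$ for its boundary, and $\Rz_+=[0,\infty)$. Cones are assumed to contain $0$.

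For a closed nonempty $X\subset\Rz^n$ let $d_X$ be the distance to $X$, and put
$$m_X(x)=\{y\in X:|x-y|=d_X(x)\},\qquad M_X=\{x:\#m_X(x)>1\}.$$
We drop the index $X$ when it is clear, and identify a singleton with its element. We set $X^\eps=\{d_X\leq\eps\}$. The tangent cone of a set $E$ is $C_aE=\limsup_{t\to0^+}(E-a)/t$.

Now let $X$ be a closed nonempty subset of a complete connected $\mathcal C^\infty$ Riemannian manifold. A \emph{segment} from $x\notin X$ is a shortest unit speed geodesic from $x$ to $X$. Let $U(x)$ be the set of initial velocities of these segments, and let $M_X=\{x\notin X:\#U(x)>1\}$. This agrees with the previous definition in $\Rz^n$. If $X$ is a point or a compact smooth submanifold, $\ov{M_X}$ is its cut locus. Tangent cones at $a$ are computed in normal coordinates centred at $a$.

We use the following standard facts (see \cite{MM,Albano}). The multifunctions $m$ and $U$ are upper semi-continuous. Interior points of segments are not in $M_X$. Outside $X\cup\ov{M_X}$ the function $d$ is $\mathcal C^1$ and $\nabla d=-U$. The set $M_X$ has empty interior. In $\Rz^n$ the multifunction $m$ is monotone: $\langle y-y',x-x'\rangle\geq0$ for $y\in m(x)$ and $y'\in m(x')$.

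\section{The tangent cone of the medial axis}

For a closed nonempty $K\subset\Sp$ put $h(v)=\max_{p\in K}\langle v,p\rangle$. Then $m_K(v)=\{p\in K:\langle v,p\rangle=h(v)\}$, so $m_K$ and $M_K$ are invariant under positive dilations. We begin with two known lemmas. The first is the first variation formula, due to von Mises in $\Rz^n$ (see \cite{Bialozyt}, and \cite[Lemma 2.1]{IT} for manifolds).

\begin{lem}\label{variation}
Let $a\notin X$ and $K=U(a)$. In normal coordinates at $a$ we have $d(x)=d(a)-h(x)+o(|x|)$. If $x_j\to0$, $x_j/|x_j|\to v$ and $U(x_j)\ni u_j\to u$, then $u\in m_K(v)$.
\end{lem}
\begin{proof}
Let $x,x'$ be near $0$ and $u\in U(x)$. Comparing the distances from $x$ and $x'$ to the point of the corresponding segment at a small fixed distance from $x$ gives $d(x')\leq d(x)-\langle u,x'-x\rangle+O(|x|^2+|x'|^2)$. Hence
$$-\langle u_j,x_j\rangle-O(|x_j|^2)\leq d(x_j)-d(a)\leq-h(x_j)+O(|x_j|^2).$$
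Since $u\in K$, both assertions follow.
\end{proof}

The second lemma holds in every dimension. Its proof is Federer's \cite[4.8]{Federer}; see also \cite{Albano}.

\begin{lem}\label{prolong}
Let $x\notin X\cup\ov{M_X}$ and $c(s)=\exp_x(-sU(x))$. If $c([0,\ell))$ misses $\ov{M_X}$, then $d(c(s))=d(x)+s$ for $0\leq s\leq\ell$.
\end{lem}
\begin{proof}
Let $s_0\leq\ell$ be the largest number for which the equality holds, and suppose $s_0<\ell$. By Peano's theorem, $\nabla d$ has an integral curve starting at $c(s_0)$. Along it $d$ grows with unit speed. Joined to the segment from $c(s_0)$, it forms a shortest path, hence a geodesic. So it continues $c$, contrary to the choice of $s_0$.
\end{proof}

\begin{dfn}
Let $K\subset\Sp$ be closed and nonempty. A closed cone $T\subset\Rz^n$ is \emph{$K$-admissible} if
\begin{itemize}
\item[(T1)] $M_K\subset T$;
\item[(T2)] if $v\notin T$ and $p=m_K(v)$, then $v+sp\notin T$ for all $s\geq0$;
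\item[(T3)] $T\cap K\subset\ov{T\setminus\Rz_+K}$.
\end{itemize}
\end{dfn}

Condition (T2) says that once a shortest spherical arc from $K$ has met $T$ outside $K$, it stays in $T$. If $K=\{p\}$, it forces $-p\in T$, since $0\in T$.

\begin{thm}\label{main}
Let $K\subset\Sp$ be closed and nonempty, and let $T\subset\Rz^n$ be a closed cone. The following are equivalent.
\begin{enumerate}
\item $T$ is $K$-admissible.
\item There are a closed subset $X$ of a complete Riemannian $n$-manifold and a point $a\in\ov{M_X}\setminus X$ such that $U(a)=K$ and $C_aM_X=T$.
\item There is a convex body in $\Rz^n$ whose boundary $X$ is $\mathcal C^\infty$ with positive curvature, such that $m(0)=K$ and $C_0M_X=T$.
\item Statement (2) holds with $X$ a single point of a $\mathcal C^\infty$ Riemannian $n$-sphere.
\end{enumerate}
In (3), $X$ can be taken arbitrarily close to $\Sp$ in the $\mathcal C^\infty$ topology.
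\end{thm}

Each of (3) and (4) implies (2). We prove (2)$\Rightarrow$(1) now, and the remaining implications in Section \ref{smooth}.

\begin{proof}[Proof of {\rm(2)$\Rightarrow$(1)}]
We work in normal coordinates at $a$.

\emph{Condition} (T1). Let $v\notin T$. There is $\eta>0$ such that $\Bl(tv,2t\eta)$ misses $\ov{M_X}$ for all small $t>0$. Put $u_t=U(tv)$. By Lemma \ref{prolong}, the value of $d$ at
$$\exp_{tv}(-t\eta u_t)=t(v-\eta u_t)+O(t^2)$$
is $d(tv)+t\eta$. Let $u$ be a limit point of $u_t$ as $t\to0$. Lemma \ref{variation} gives $h(v-\eta u)=h(v)-\eta$. For $p\in m_K(v)$ the left side is at least $h(v)-\eta\langle u,p\rangle$. Hence $p=u$, and $v\notin M_K$.

\emph{A covering argument.} Let $\Delta=\Bl(w_0,\rho)$ with $\rho>0$. Let $q:\Delta\to K$ and $\ell:\Delta\to(0,\infty)$ be continuous, and put $f(w)=w-\ell(w)q(w)$. Suppose that $q(w)\in m_K(f(w))$ for all $w$, and that $f(\Delta)$ lies in a closed cone $\Lambda$ with $\Lambda\cap T=\{0\}$. We claim that $w_0\notin T$.

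Near the origin $\Lambda\setminus\{0\}$ misses $M_X$. For small $t$ we may therefore put $u_t(w)=U(tf(w))$ if $f(w)\neq0$, and $u_t(w)=q(w)$ otherwise. By (T1), $m_K$ is single-valued and continuous on the compact set $\Lambda\cap\Sp$. So Lemma \ref{variation} gives $|u_t(w)-q(w)|\leq\varphi(t|f(w)|)$, where $\varphi(r)\to0$ as $r\to0$. Thus $u_t$ is continuous on $\Delta$, including at the zeros of $f$, and $u_t\to q$ uniformly. The continuous maps
$$\Psi_t(w)=t^{-1}\exp_{tf(w)}\bigl(t\ell(w)u_t(w)\bigr)$$
then converge uniformly to the identity. By Brouwer's fixed point theorem, $\Psi_t(\Delta)\supset\Bl(w_0,\rho/2)$ for all small $t$. Each point $t\Psi_t(w)$ is an interior point of a segment, so it is not in $M_X$. This proves the claim.

\emph{Condition} (T2). Let $v\notin T$, $p=m_K(v)$ and $s>0$. Near $v$ the map $v'\mapsto v'+s\,m_K(v')$ is continuous, and it is injective by monotonicity. By invariance of domain it has a continuous inverse $f$ on a small ball about $w_0=v+sp$. The claim applies with $\ell=s$, $q=m_K\circ f$, and $\Lambda$ the cone over a small closed ball about $v$.

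\emph{Condition} (T3). Let $p\in K$ lie outside $\ov{T\setminus\Rz_+K}$. Choose $\alpha\in(0,\pi/8)$ such that the spherical cap of radius $3\alpha$ about $p$ meets $T$ only in points of $K$. By (T1) this cap misses $M_K$. For $w$ near $w_0=p$ put
$$q(w)=m_K(w),\quad w^\perp=w-h(w)q(w),\quad \ell(w)=h(w)-|w^\perp|\cot\alpha.$$
These functions are continuous, and $\ell>0$ near $p$. We have $f(w)=|w^\perp|\cot\alpha\cdot q(w)+w^\perp$. If $w^\perp=0$, then $f(w)=0$. Otherwise the direction of $f(w)$ is the end of the arc of length $\alpha$ that starts at $q(w)$ and passes through $w/|w|$. This arc stays in the cap of radius $2\alpha$. By Lemma \ref{prolong}, applied on $\Sp$, it is a shortest arc from $K$. So $q(w)\in m_K(f(w))$. The claim applies with $\Lambda$ the cone over
$$\{v\in\Sp:\angle(v,p)\leq2\alpha,\ \angle(v,K)=\alpha\},$$
and it gives $p\notin T$.
\end{proof}

This implication shortens the constructions. We call $K=\{p\}$, $T=\Rz_+(-p)$ the \emph{exceptional pair}. It is realised by a prolate ellipsoid of revolution with tip $p$ and with the centre of curvature of the tip at $0$. Such an ellipsoid can be taken arbitrarily close to $\Sp$. For any other admissible pair put
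$$V=\{v\in(T\cap\Sp)\setminus\ov{M_K}:\ v\neq\pm m_K(v)\}.$$

\begin{lem}\label{reduction}
Let $T$ be $K$-admissible, the pair not being exceptional. If $X\subset\Rz^n$ is closed, $m(0)=K$ and $V\subset C_0M_X\subset T$, then $C_0M_X=T$.
\end{lem}
\begin{proof}
If $\#K>1$, then $0\in M_X$. If $K=\{p\}$, then $T\not\subset\Rz p$ by (T3), so $V\neq\emptyset$. In both cases $0\in\ov{M_X}$, and $C_0M_X$ is admissible. Hence it contains $\ov{M_K}$, and it contains $-p$ if $K=\{p\}$. The equality $m_K(-p)=p$ is possible only for $K=\{p\}$. So $C_0M_X\supset T\setminus\Rz_+K$, and (T3) gives $C_0M_X\supset T$.
\end{proof}

\section{The cut locus of a convex hypersurface}\label{smooth}

Fix a $K$-admissible cone $T$, the pair not being exceptional. For a continuous function $g\geq0$ on $\Sp$ consider the convex body
$$Q(g)=\{x:\langle x,\theta\rangle\leq1+g(\theta)\text{ for all }\theta\in\Sp\}.$$
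If $|x|<1$, the distance from $x$ to $\partial Q(g)$ is the minimum of $1+g(\theta)-\langle x,\theta\rangle$ over $\Sp$. The directions from $x$ to its closest points are exactly the minimisers. If $g$ is smooth and $\mathcal C^2$-small, then $1+g$ is the support function of $Q(g)$. In that case $\partial Q(g)$ is smooth with positive curvature, and is parametrised by $\theta\mapsto(1+g)\theta+\nabla_{\Sp}g$.

We shall take for $g$ the restriction of a smooth convex function whose gradient points asymptotically along $T$. We start with a non-smooth model. Put
$$\Phi(z)=\max_{p\in K}|z+p|-1,\qquad \gamma_0(\xi)=\max_{z\in T\cap\Bl}\bigl(\langle z,\xi\rangle-\Phi(z)\bigr).$$
Both functions are convex and $1$-Lipschitz on $\Rz^n$, and $\gamma_0\geq0$. The maximum defining $\Phi(z)$ is attained exactly on $m_K(z)$.

\begin{lem}\label{dual}
Let $\xi\in\Bl$. Then $\partial\gamma_0(\xi)\subset T$, and $\gamma_0(\xi)=0$ if and only if $\xi\in\conv K$.
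\end{lem}
\begin{proof}
Let $A$ be the set of maximisers of the concave function $\langle z,\xi\rangle-\Phi(z)$ on the whole ball $\Bl$. We show that $A\cap T$ is nonempty and convex. This is clear if $A\subset T$.

Suppose that $z\in A\setminus T$, and let $p=m_K(z)$. By (T2), $z\neq-p$. So $\Phi$ is differentiable at $z$, with gradient $\zeta=(z+p)/|z+p|$. Maximality gives $\xi=\zeta+\mu z$, where $\mu\geq0$, and $\mu=0$ unless $|z|=1$. If $|z|=1$, then $\langle z,\zeta\rangle\geq0$, so $1\geq|\xi|^2\geq1+\mu^2$. Thus $\xi=\zeta$ in either case. For every $z'$ we have
$$\langle z',\xi\rangle-\Phi(z')\leq\langle z',\xi\rangle-|z'+p|+1\leq1-\langle p,\xi\rangle,$$
with equality throughout for $z'=z$. Therefore $A$ consists of those points $z_\lambda=-p+\lambda\xi$, $\lambda\geq0$, which lie in $\Bl$ and satisfy $p\in m_K(z_\lambda)$. Note that
\begin{equation}\label{rescale}
z_{\lambda'}=\frac{\lambda'}{\lambda}\Bigl(z_\lambda+\bigl(1-\frac{\lambda}{\lambda'}\bigr)p\Bigr)\qquad(\lambda,\lambda'>0).
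\end{equation}

Let $\lambda$ be the least number with $z_\lambda\in A$. If $\lambda=0$, then $K=\{p\}$ and $z_\lambda=-p\in T$. Suppose that $\lambda>0$ and $z_\lambda\notin T$. Then $p\in m_K(z_\lambda-sp)$ for small $s>0$. This is obvious if $z_\lambda=p$, and otherwise it follows from Lemma \ref{prolong} and the dilation invariance of $m_K$. By \eqref{rescale} it contradicts the minimality of $\lambda$. So $z_\lambda\in T$. Moreover, by \eqref{rescale} and (T2), once the segment $A$ has left $T$ it does not return. Hence $A\cap T$ is nonempty and convex.

It follows that the maximum defining $\gamma_0(\xi)$ is attained exactly on $A\cap T$. So $\partial\gamma_0(\xi)=\conv(A\cap T)\subset T$. Finally, $\gamma_0(\xi)=0$ means that $0\in A$, that is, $\xi\in\partial\Phi(0)=\conv K$.
\end{proof}

For $\delta>0$ we use the approximate subdifferential
$$\partial_\delta\gamma_0(\xi)=\{z:\gamma_0(\xi')\geq\gamma_0(\xi)+\langle z,\xi'-\xi\rangle-\delta\text{ for all }\xi'\}.$$
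It is a closed convex subset of $\Bl$.

\begin{proof}[Proof of Theorem \ref{main}, {\rm(1)$\Rightarrow$(3)}]
\emph{The levels.} Let $v\in V$, $p=m_K(v)$ and $z=tv$ with $0<t\leq1$. The unit vector $\theta=(z+p)/|z+p|$ equals $\nabla\Phi(z)$. Hence
$$\gamma_0(\theta)=\langle z,\theta\rangle-\Phi(z)=1-\langle p,\theta\rangle.$$
This number is positive and tends to $0$ with $t$. Take a sequence $v_j\in V$ having every point of $V$ as a cluster point. Choose $z_j=t_jv_j$, with corresponding unit vectors $\theta_j$, so that the numbers $s_j=\gamma_0(\theta_j)/3$ satisfy $s_{j+1}\leq s_j/10$. The affine function $l_j=\langle z_j,\cdot\rangle-\Phi(z_j)$ satisfies $l_j\leq\gamma_0$, with equality at $\theta_j$. If $V$ is empty, take $s_j=10^{-j}$ and omit everything below that involves $v_j$, $l_j$ or $\theta_j$.

If $\xi\in\Bl$ and $\gamma_0(\xi)>0$, then $\partial\gamma_0(\xi)\subset T\setminus\{0\}$ by Lemma \ref{dual}. By compactness there is a decreasing sequence $\delta_j\in(0,s_j/4]$ such that
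\begin{equation}\label{near}
\partial_{2\delta_j}\gamma_0(\xi)\subset\{z:d_T(z)<|z|/j\}\quad\text{if }\xi\in\Bl,\ \gamma_0(\xi)\geq s_j/2.
\end{equation}

\emph{The function.} Mollify $\max(\gamma_0,l_j+\delta_j)$ with an even kernel of sufficiently small support. We obtain a smooth convex function $\gamma_j$ such that $\gamma_0\leq\gamma_j\leq\gamma_0+2\delta_j$ on $\Rz^n$, and $\gamma_j=l_j+\delta_j$ near $\theta_j$. These inequalities imply
\begin{equation}\label{gradient}
\nabla\gamma_j(\xi)\in\partial_{2\delta_j}\gamma_0(\xi)\quad\text{for all }\xi.
\end{equation}
Let $\chi_j$ be a smooth convex function on $\Rz$ that vanishes on $(-\infty,s_j]$, is positive on $(s_j,\infty)$, and has slope $1$ on $[2s_j,\infty)$. Put
$$\Gamma_j=\sum_{i\leq j}c_i\,\chi_i\circ\gamma_i,\qquad\Gamma=\lim_{j\to\infty}\Gamma_j.$$
The numbers $c_i\in(0,2^{-i})$ are chosen inductively. We first require them to decrease so fast that the series converges in $\mathcal C^\infty(2\Bl)$, with a sum as small as we wish.

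The $i$-th term vanishes on the open set $\{\gamma_0<s_i/2\}$ and is positive on $\{\gamma_0>s_i\}$. So $\Gamma$ is smooth, convex and non-negative, and has the same zeros in $\Bl$ as $\gamma_0$. By Lemma \ref{dual}, its zero set on $\Sp$ is $K$. Consequently $X=\partial Q(\Gamma|_{\Sp})$ is smooth, has positive curvature, is close to $\Sp$, and satisfies $m(0)=K$.

\emph{The inclusion $V\subset C_0M_X$.} Near $\theta_j$ the terms with $i<j$ vanish, so $\Gamma_j$ is affine there, with gradient $x_j=c_jz_j$. The convex function $\Gamma_j-\langle x_j,\cdot\rangle$ thus attains its minimum on a whole neighbourhood of $\theta_j$. Hence $x_j$ lies in the medial axis of $\partial Q(\Gamma_j|_{\Sp})$.

If closed sets converge, the medial axis of the limit is contained in the lower limit of their medial axes \cite{BDD} (we prove this again in Section \ref{sec:limits}). So there is $\kappa_j>0$ such that $M_{\partial Q(g)}$ meets $B(x_j,|x_j|/j)$ whenever $|g-\Gamma_j|\leq\kappa_j$ on $\Sp$. Our second requirement is that $c_i\chi_i\circ\gamma_i\leq2^{-i}\kappa_j$ on $\Sp$ for all $i>j$. Then $M_X$ meets every ball $B(x_j,|x_j|/j)$. As $x_j\to0$ and $x_j/|x_j|=v_j$, we get $V\subset C_0M_X$.

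\emph{The inclusion $C_0M_X\subset T$.} Let $x\in M_X$ with $0<|x|<1$, and let $\xi$ minimise $\Gamma-\langle x,\cdot\rangle$ on $\Bl$. Then $x=\nabla\Gamma(\xi)+\mu\xi$, where $\mu\geq0$, and $\mu=0$ unless $\xi\in\Sp$. By convexity, if $\mu>0$ then
$$\Gamma(\theta)-\langle x,\theta\rangle\geq\Gamma(\xi)-\langle x,\xi\rangle+\mu(1-\langle\xi,\theta\rangle)\qquad(\theta\in\Sp).$$
This would make $\xi$ the only minimiser on $\Sp$, contrary to $x\in M_X$. Therefore $x=\nabla\Gamma(\xi)$.

Since $x\neq0$, we have $\Gamma(\xi)>0$. For $p\in K$, convexity gives $\Gamma(\xi)\leq\langle x,\xi-p\rangle\leq2|x|$. So $\gamma_0(\xi)$ is positive and tends to $0$ with $x$. Let $j$ be the least index with $\gamma_0(\xi)\geq s_j/2$. Then $j\to\infty$ as $x\to0$, and
$$x=\sum_{i\geq j}a_i\nabla\gamma_i(\xi),\qquad 0\leq a_i\leq c_i.$$
By \eqref{gradient}, all these gradients lie in the closed convex set $\partial_{2\delta_j}\gamma_0(\xi)$. So does $x/\sum a_i$. By \eqref{near}, $d_T(x)<|x|/j$. Hence $C_0M_X\subset T$, and Lemma \ref{reduction} completes the proof.
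\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(1)$\Rightarrow$(4)}]
We use a gluing in the manner of Weinstein \cite{Weinstein}. Take the body $Q$ just constructed, or the ellipsoid for the exceptional pair. Attach to it the collar $\partial Q\times[0,2]$, and collapse $\partial Q\times\{2\}$ to a point $o$. Give the collar a metric $ds^2+g_s$. Here $g_s$ is the metric of the outer parallel hypersurface at distance $s$ for $s\leq1/2$, and is $(2-s)^2$ times the round metric for $s\geq3/2$. The result is a smooth Riemannian sphere in which every point of $\partial Q$ is joined to $o$ by a unique segment, of length $2$. The segments from an interior point of $Q$ to $o$ are thus its segments to $\partial Q$, continued along the collar. So $U(0)$ and the germ of the medial axis at $0$ are unchanged.
\end{proof}

\begin{ex}
The cut locus of a smooth closed hypersurface has locally finite $(n-1)$-dimensional measure \cite{IT,LN}. Nevertheless its tangent cone can be all of $\Rz^n$, since this cone is $\{p\}$-admissible. The same holds for $\Rz_+L+\Rz_+(-p)$, where $L\subset\Sp\cap p^\perp$ is any nonempty compact set. So every number in $[2,n]$ is the Hausdorff dimension of a tangent cone of the cut locus of a smooth convex hypersurface.
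\end{ex}

\section{The limits of medial axes}\label{sec:limits}

From now on $X$ is a closed nonempty subset of $\Rz^n$.

\begin{dfn}
A closed set $F\subset\Rz^n$ is \emph{$X$-saturated} if $M_X\subset F$ and, for every $x\notin F\cup X$, the segment $(m(x),x]$ is disjoint from $F$.
\end{dfn}

The segment $(p,v]$ consists of positive multiples of the vectors $v+sp$, $s\geq0$. Hence a closed cone is $K$-saturated exactly when it satisfies (T1) and (T2).

\begin{thm}\label{limits}
Let $F\subset\Rz^n$ be closed.
\begin{enumerate}
\item There are closed sets $X_j\to X$ with $M_{X_j}\to F$ if and only if $F$ is $X$-saturated.
\item Let $X$ be definable. There is a definable family of closed sets $X_\eps$ with $X_\eps\to X$ and $M_{X_\eps}\to F$ as $\eps\to0^+$ if and only if $F$ is $X$-saturated, definable and of dimension less than $n$.
\end{enumerate}
\end{thm}

\begin{lem}\label{cone}
Let $x\notin X\cup M_X$, $y=m(x)$ and $0<\lambda\leq1$. If $F$ is $X$-saturated, or if $F=M_X$, then
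$$d_F\bigl(y+\lambda(x-y)\bigr)\geq\lambda\,d_{F\cup X}(x).$$
In particular, $\ov{M_X}$ is $X$-saturated.
\end{lem}
\begin{proof}
Let $0<\eta<d_{F\cup X}(x)$. The map $\psi(x')=\lambda x'+(1-\lambda)m(x')$ is continuous on $\Bl(x,\eta)$. By monotonicity, $\langle\psi(x')-\psi(x),x'-x\rangle\geq\lambda|x'-x|^2$. If $|w-\psi(x)|<\lambda\eta$, the field $\psi-w$ points outwards along the boundary of this ball, so it has a zero $x'$. Then $w\in(m(x'),x']$ with $x'\notin F$, and therefore $w\notin F$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{limits}]
Let $X_j\to X$, so that $d_{X_j}\to d$ locally uniformly, and let $F=\limsup M_{X_j}$. Take $x\notin F\cup X$. Some ball $B(x,\eta)$ misses $X_j\cup M_{X_j}$ for all large $j$. Along a subsequence, $m_{X_j}(x)\to y\in m(x)$. Put $\nu=(x-y)/d(x)$. Lemma \ref{prolong} gives, in the limit, $d(x+\eta\nu)=d(x)+\eta$. So $x$ is an interior point of a segment. Hence $m(x)=y$, and the whole sequence $m_{X_j}(x)$ converges to $y$. Lemma \ref{cone}, applied to $X_j$, now gives $d_F(y+\lambda(x-y))\geq\lambda\eta$ for $0<\lambda\leq1$. Thus $F$ is saturated. Applying this to subsequences, we also get $M_X\subset\liminf M_{X_j}$.

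In the definable case, $\{0\}\times F$ lies in the frontier of the definable set $\{(\eps,x):\eps>0,\ x\in M_{X_\eps}\}$, whose dimension is at most $n$. So $F$ is definable and $\dim F<n$.
\end{proof}

We turn to the construction. Fix an $X$-saturated set $F$, numbers $0<\eps<1<D$, a compact set $Z\subset F\cap\{2\eps\leq d\leq D\}$, and a continuous function $\delta:Z\to[0,\eps]$. Assume either that $Z$ is finite, or that $X$, $Z$, $\delta$ are definable and $\dim Z\leq n-2$. Put
\begin{equation}\label{Y}
r(z)=d(z)-\eps+\delta(z),\quad B_z=B(z,r(z)),\quad Y=X^\eps\setminus\bigcup_{z\in Z}B_z.
\end{equation}
Since $d$ is $1$-Lipschitz,
\begin{equation}\label{depth}
d>\eps-\delta(z)\quad\text{on }B_z.
\end{equation}
In particular $X\subset Y\subset X^\eps$. In the next proposition, $\tau_0>0$ and the constants in $O(\cdot)$ depend only on $\eps$ and $D$.

\begin{prop}\label{graft}
Let $2\eps\leq d(x)\leq D$, and let $0<\eta\leq1$ be such that $B(x,\eta)$ misses $X\cup M_X$. Put $y=m(x)$, $\nu=(x-y)/d(x)$ and $b=y+\eps\nu$. Suppose that $0<\tau\leq\tau_0$ and
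\begin{equation}\label{small}
\delta(z)\leq\eta\tau^4\quad\text{whenever }\ov{B_z}\text{ meets }B(b,\tau).
\end{equation}
\begin{enumerate}
\item If $x\in M_Y$, then $d_F(x)=O(\tau^2)$.
\item If $z_0\in Z\cap[y,x]$ and $\delta(z_0)>0$, then there is $z\in Z$ such that $\delta(z)\geq\delta(z_0)$, $z=y+d(z)\nu+O(\tau^2)$, and
$$d_{M_Y}(x)\leq\max\bigl(d(z)-d(x),0\bigr)+O(\tau^2).$$
\end{enumerate}
\end{prop}
\begin{proof}
We make two observations first. By \eqref{depth} and \eqref{small}, the point $b-\eta\tau^4\nu$ lies in $Y$. So $R=d(x)-\eps$ and $R'=d_Y(x)$ satisfy $R\leq R'\leq R+\eta\tau^4$. Let $x-R'e\in m_Y(x)$, where $|e|=1$. By Lemma \ref{prolong}, the distance from $x+\eta\nu$ to $X^\eps$ is $R+\eta$. Hence
$$R'\eta|e-\nu|^2=(R'+\eta)^2-|\eta\nu+R'e|^2\leq(R'+\eta)^2-(R+\eta)^2=O(\eta\tau^4).$$
This gives the first observation:
\begin{equation}\label{feet}
e=\nu+O(\tau^2),\qquad x-R'e=b+O(\tau^2).
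\end{equation}

Next, suppose that points $w$ and $z$ satisfy $d(z)\leq D+1$ and
\begin{equation}\label{hyp}
w=b+O(\tau^2),\quad|w-y|\leq\eps+O(\tau^4),\quad|z-w|\leq d(z)-\eps+\tau^4.
\end{equation}
Then $d(z)\leq|z-y|\leq|z-w|+|w-y|\leq d(z)+O(\tau^4)$. So the triangle inequality for $y,w,z$ is an equality up to $O(\tau^4)$, and $w$ lies within $O(\tau^2)$ of $[y,z]$. As $|w-y|\geq\eps/2$, we obtain the second observation:
\begin{equation}\label{align}
z=y+d(z)\nu+O(\tau^2).
\end{equation}

(1) Let $x-R'e_1$ and $x-R'e_2$ be distinct points of $m_Y(x)$. Write $(e_1+e_2)/2=ce$ with $|e|=1$ and $0<c<1$, and put $w=x-R'e$. By \eqref{feet}, $e=\nu+O(\tau^2)$ and $w=b+O(\tau^2)$. Moreover
$$|w-y|^2=(d(x)-R')^2+d(x)R'|e-\nu|^2\leq\eps^2+O(\tau^4).$$

We claim that each $w'\in B(b,\tau)\setminus Y$ lies in a ball $B(z,\rho)$ disjoint from $Y$, where
\begin{equation}\label{ball}
\rho\leq d(z)-\eps+\tau^4,\quad d(z)\leq D+1,\quad z\in F\cup\{d=D+1\}.
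\end{equation}
If $w'$ lies in some $B_z$, this follows from \eqref{small}. Otherwise $d(w')>\eps$. If $w'\in F$, take $z=w'$. If not, continue $[m(w'),w']$ beyond $w'$ to its first point $z$ in $F\cup\{d=D+1\}$. By Lemma \ref{prolong} this point exists and $d(z)=d(w')+|z-w'|$. In both cases $\rho=d(z)-\eps$ will do.

Let $w'\to w$ along $[x,w)$ and pass to a subsequence. We obtain $z$ and $\rho$ satisfying \eqref{ball} and
$$|z-w|\leq\rho\leq|z-(x-R'e_i)|,\qquad i=1,2.$$
Squaring gives $\langle z-x,e\rangle\leq\langle z-x,e_i\rangle$. Averaging over $i$ and using $c<1$, we get $\langle z-x,e\rangle\leq0$. Conditions \eqref{hyp} hold, so \eqref{align} yields $d(z)\leq d(x)+O(\tau^2)$. In particular $d(z)<D+1$, and so $z\in F$. Also $d(z)\geq\eps-\tau^4$. Thus $z$ lies within $O(\tau^2)$ of a point $y+\lambda(x-y)$ with $\eps/D\leq\lambda\leq1$. By Lemma \ref{cone}, $d_{F\cup X}(x)=O(\tau^2)$. Since $d(x)\geq2\eps$, assertion (1) follows.

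(2) Let $w=y+s\nu$ be the point of $Y\cap[y,z_0]$ closest to $z_0$. Then $w\in\partial Y$ and
$$\eps-\eta\tau^4\leq s\leq\eps-\delta(z_0)<\eps.$$
Near $w$ the complement of $Y$ is the union of the balls $B_z$. So the compact set $A=\{z\in Z:|z-w|=r(z)\}$ is nonempty. Each $z\in A$ satisfies \eqref{hyp}, hence \eqref{align}. By \eqref{depth} it also satisfies $s\geq\eps-\delta(z)$, so $\delta(z)\geq\delta(z_0)$.

We claim that $A$ meets $\ov{M_Y}$. By \eqref{align}, $\langle z-w,\nu\rangle>0$ on $A$. By compactness of $Z$, for small $u>0$ the point $w-u\nu$ lies outside all the closed balls $\ov{B_z}$, and thus in the interior of $Y$. So $\partial Y$ disconnects every small ball $W$ about $w$. On the other hand, each $w'\in\partial Y\cap W$ lies on the boundary of some $B_{z'}$ with $z'$ close to $A$, and then $w'\in m_Y(z')$. If $A$ missed $\ov{M_Y}$, then for small $W$ the set $\partial Y\cap W$ would be contained in the image of $Z\setminus M_Y$ under the single-valued map $m_Y$. This image is finite, or definable of dimension at most $n-2$. A subset of it cannot disconnect $W$. This proves the claim.

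Take $z\in A\cap\ov{M_Y}$. If $d(z)\geq d(x)$, the required bound follows from \eqref{align}. It is trivial if $x\in M_Y$. In the remaining case put $y'=m_Y(x)$. By \eqref{feet} and \eqref{align}, $z$ lies within $O(\tau^2)$ of $y'+\lambda(x-y')$, where $\lambda=(d(z)-\eps)/R\in[\eps/D,1]$. Lemma \ref{cone}, applied to $Y$, gives $d_{M_Y\cup Y}(x)=O(\tau^2)$. Since $d_Y(x)\geq\eps$, the proof is complete.
\end{proof}

In the definable case, the centres $Z$ are the points where segments first enter $F$.

\begin{lem}\label{sources}
Let $X$ and $F$ be definable, with $F$ saturated and $\dim F<n$. Let $P$ be a compact definable set disjoint from $X$. Then there is a compact definable $Z\subset F\cap P$, with $\dim Z\leq n-2$, which meets $[m(x),x]$ for every $x\in(F\cap P)\setminus\ov{M_X}$.
\end{lem}
\begin{proof}
For each such $x$ take the first point of $F\cap P$ on $[m(x),x]$, starting from $m(x)$. Let $I$ be the set of these points, and let $Z=\ov I$. By Lemma \ref{cone}, $I$ misses $\ov{M_X}$. For $z\in I$ and $0\leq s<d_{X\cup M_X}(z)$ put $x'=z+s\nabla d(z)$. By Lemma \ref{prolong}, $z$ is the first point of $F\cap P$ on $[m(x'),x']$. So the definable map $(z,s)\mapsto x'$ is injective. Its values lie in $F$ by saturation. Hence $\dim I\leq\dim F-1$ if $I\neq\emptyset$.
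\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{limits}]
Fix $\eps\in(0,1)$, and put
\begin{gather*}
P=\Bl(0,1/\eps)\cap\{d\geq4\eps\},\qquad G=(F\cap P)\setminus\ov{M_X},\\
E=F\cap X\cap\Bl(0,1/\eps),\qquad D=d(0)+1/\eps.
\end{gather*}
In case (2) take $Z$ from Lemma \ref{sources}. In case (1) replace $G$ and $E$ by finite $\eps$-dense subsets, and take $Z=G$. In both cases $E$ is compact and nowhere dense. For $0<t<\eps^2$ let $Y_t$ be the set \eqref{Y} for $\delta=t/d$, and put
$$X_{\eps,t}=Y_t^{2\eps}\setminus\{d_E<t\}.$$
The complement of $X_{\eps,t}$ is the union of the two disjoint open sets
$$O_1=\{d_{Y_t}>2\eps\},\qquad O_2=\{d_E<t\},$$
and $\{d>3\eps\}\subset O_1\subset\{d>2\eps\}$. In $O_1$ the medial axis of $X_{\eps,t}$ coincides with $M_{Y_t}$, because passing from $Y_t$ to $Y_t^{2\eps}$ merely shortens each segment by $2\eps$. We claim that, for small $t$,
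\begin{itemize}
\item[(i)] $X_{\eps,t}\subset X^{3\eps}$, and each point of $X\cap\Bl(0,1/\eps)$ is within $\eps$ of $X_{\eps,t}$;
\item[(ii)] each point of $M_{X_{\eps,t}}\cap\Bl(0,1/\eps)$ is within $\eps$ of $F$;
\item[(iii)] each point of $G\cup E$ is within $\eps$ of $M_{X_{\eps,t}}$.
\end{itemize}

Property (i) holds because $X^{2\eps}\subset Y_t^{2\eps}\subset X^{3\eps}$ and $E$ is nowhere dense. Property (ii) is obvious in $O_2$. At points of $O_1$ with $d_F\geq\eps$, apply Proposition \ref{graft}(1) with $\eta=\eps$ and $\tau^4=t/\eps^2$.

Distance functions are $1$-Lipschitz and $G\cup E$ is bounded. So for (iii) it suffices to show that the distance from each fixed $x\in G\cup E$ to $M_{X_{\eps,t}}$ tends to $0$ with $t$. For $x\in G$ apply Proposition \ref{graft}(2), with $\eta=\min(1,d_{X\cup M_X}(x))$ and $\tau^4=t/(\eps\eta)$. The inequality $\delta(z)\geq\delta(z_0)$ means that $d(z)\leq d(z_0)\leq d(x)$. Hence $d_{M_{Y_t}}(x)\to0$, and a neighbourhood of $x$ lies in $O_1$. Now let $x\in E$, and suppose that $B(x,\kappa)$ misses $M_{X_{\eps,t}}$ for arbitrarily small $t$. By Lemma \ref{prolong}, $O_2$ then contains an open ball of radius $\kappa$ centred in $\Bl(x,\kappa)$. Letting $t\to0$, we find a ball inside $E$, which is impossible.

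Choose $t(\eps)$ satisfying (i)--(iii), and put $X_\eps=X_{\eps,t(\eps)}$. In case (2) the whole construction is definable uniformly in $(\eps,t)$, so $t(\eps)$ can be chosen definably. As $\eps\to0$, (i) gives $X_\eps\to X$, and (ii) gives $\limsup M_{X_\eps}\subset F$. By (iii), $\liminf M_{X_\eps}\supset F\setminus\ov{M_X}$. The lower limit also contains $\ov{M_X}$, by the necessity part. Hence $M_{X_\eps}\to F$.
\end{proof}

\begin{ex}
A small bump on a circle adds a segment to its medial axis \cite{CS}. For $X=\Sp$, Theorem \ref{limits} gives all the possible limits. They are the closed sets $F\ni0$ whose part inside $\Sp$ is star-shaped about $0$ and whose part outside $\Sp$ is stable under the dilations of ratio at least $1$.
\end{ex}

\section{The definable case and the frontier}

The estimates of Proposition \ref{graft} are polynomial in $\eta$ and $\tau$. This allows a single definable set to serve at all scales.

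\begin{thm}\label{definable}
Let $K\subset\Sp$ be closed and nonempty, and let $T$ be a closed cone. There is a closed definable $X\subset\Rz^n$ with $m(0)=K$ and $C_0M_X=T$ if and only if $K$ and $T$ are definable, $T$ is $K$-admissible, and $\dim T<n$.
\end{thm}
\begin{proof}
Necessity follows from Theorem \ref{main} and from $\dim C_0M_X\leq\dim M_X<n$. For the converse we may assume that the pair is not exceptional. We apply the construction of Section \ref{sec:limits} to the set $K$, with $F=T$, $\eps=1/4$ and $D=2$. Thus $d=d_K$ in this proof. Take $Z$ from Lemma \ref{sources} for $P=\Bl(0,1/4)$. On $P$ we have $3/4\leq d\leq5/4$. Define on $P$
$$\omega(z)=\frac{|z|^2-(d(z)-1)^2}{d(z)},\qquad\delta(z)=\frac{\omega(z)^{10}}{d(z)}.$$
Then $0\leq\omega(z)\leq\frac43|z|^2\leq\frac1{12}$. For unit vectors $y,\nu$ we have
\begin{equation}\label{omega}
|y+s\nu|^2-(s-1)^2=s|y+\nu|^2.
\end{equation}
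So $\omega=|y+\nu|^2$ along any segment $y+s\nu$ that realises the distance to $y\in K$. Let $Y$ be the definable set \eqref{Y}.

For $z\in Z$ and $p\in K$,
$$|z-\tfrac34p|^2=\tfrac34|z-p|^2+\tfrac14|z|^2-\tfrac3{16}\geq\bigl(d(z)-\tfrac14\bigr)^2+\tfrac14d(z)\omega(z).$$
Both $|z-\frac34p|$ and $d(z)-\frac14$ are at most $1$, so their difference is at least $\frac3{32}\omega(z)$. Since $\delta\leq\omega/32$, we obtain
\begin{equation}\label{gap}
|z-\tfrac34p|\geq r(z)+\omega(z)/16.
\end{equation}
Hence $\frac34K\subset Y\subset K^{1/4}$, and so $m_Y(0)=\frac34K$.

Let $v\in\Sp$ and $c\in(0,1]$ be such that $B(v,c)$ misses $M_K$. We apply Proposition \ref{graft} at $x=tv$, with $\eta=ct$ and $\tau=t^2$. Here $|b-\frac34y|=\frac14|y+\nu|=\frac14\sqrt{\omega(x)}\leq t$. If $\ov{B_z}$ meets $B(b,\tau)$, then \eqref{gap} gives $\omega(z)\leq32t$. Thus $\delta(z)=O(t^{10})$, while $\eta\tau^4=ct^9$. So \eqref{small} holds for all $t$ below a bound depending only on $c$.

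If $d_T(v)\geq c$, then $d_T(x)\geq ct$. For small $t$ this is not $O(t^4)$, so $tv\notin M_Y$ by Proposition \ref{graft}(1). The bound on $t$ is uniform in such $v$. Hence $C_0M_Y\subset T$.

Now fix $v\in V$. Then $|h(v)|<1$ and $\omega(x)=t^2(1-h(v)^2)+O(t^3)$. By the choice of $Z$ there is $z_0\in Z\cap[y,x]$, and $\omega(z_0)=\omega(x)>0$. Let $z$ be given by Proposition \ref{graft}(2). From $z=y+d(z)\nu+O(t^4)$ and \eqref{omega} we get $\omega(z)=\omega(x)+O(t^4)$. The inequality $\delta(z)\geq\delta(z_0)$ then yields
$$d(z)\leq d(z_0)\bigl(\omega(z)/\omega(x)\bigr)^{10}\leq d(x)+O(t^2),$$
with a constant depending on $v$. Therefore $d_{M_Y}(tv)=O(t^2)$, and $v\in C_0M_Y$. By Lemma \ref{reduction}, $X=\frac43Y$ has the required properties.
\end{proof}

We can now say exactly when the closest points determine the tangent cone of a definable medial axis. The positive statement for $n=2$ is due to Białożyt \cite{Bialozyt}.

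\begin{cor}
Let $K\subset\Sp$ be closed and definable, with $\#K>1$. The equality $C_0M_X=\ov{M_K}$ holds for all closed definable $X$ with $m(0)=K$ if and only if $n=2$ or $K=\Sp$. In every dimension it holds whenever $M_X$ has dimension at most $1$ at $0$.
\end{cor}
\begin{proof}
Suppose that $T=C_0M_X\neq\ov{M_K}$. By (T1) and (T3), $T$ contains a unit vector $v\notin K\cup\ov{M_K}$, and in particular $K\neq\Sp$. By Lemma \ref{prolong} on $\Sp$, the shortest arc from $K$ to $v$ remains shortest up to its first point in $\ov{M_K}$. By (T2), the part of it beyond $v$ lies in $T$. So $\dim T\geq2$. This is impossible if $M_X$ has dimension at most $1$ at $0$, which is always the case for $n=2$.

Conversely, let $n\geq3$ and $K\neq\Sp$. As $\ov{M_K}$ is nowhere dense, there is a unit vector $v\notin K\cup\ov{M_K}$. Add to $\ov{M_K}$ the cone over the arc described above, from $v$ to its first point in $\ov{M_K}$. The resulting cone is definable and of dimension less than $n$, and it is admissible by Lemma \ref{cone}. Theorem \ref{definable} applies.
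\end{proof}

On the frontier of the medial axis the classification takes a particularly simple form.

\begin{cor}
The tangent cones of medial axes at points $a\in\ov{M_X}\setminus(M_X\cup X)$ with $U(a)=p$ are exactly the closed cones $T$ such that
\begin{enumerate}
\item $T+\Rz_+(-p)\subset T$;
\item if $p\in T$, then $T$ contains a half-plane bounded by $\Rz p$.
\end{enumerate}
All of them occur for smooth convex hypersurfaces. For definable subsets of $\Rz^n$, exactly the definable ones of dimension less than $n$ occur.
\end{cor}
\begin{proof}
For $K=\{p\}$, condition (T1) is void and (T2) is (1). Clearly (2) implies (T3). Conversely, let $v_j\in T\setminus\Rz p$ tend to $p$. By (1), the sectors spanned by $v_j$ and $-p$ lie in $T$. A subsequence of them converges to a half-plane bounded by $\Rz p$. Now apply Theorems \ref{main} and \ref{definable}.
\end{proof}

\begin{rem}\label{onX}
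Let $X$ be definable and $a\in X$. Then $(X-a)/t$ converges to $C_aX$ as $t\to0^+$. So the necessity part of Theorem \ref{limits} shows that $C_aM_X$ is $C_aX$-saturated. This sharpens the inclusion $M_{C_aX}\subset C_aM_X$ of Birbrair and Denkowski \cite{BD}. Here saturation is not sufficient. For instance, every closed cone is $\{0\}$-saturated, but the medial axis does not approach an isolated point of $X$. We leave open the classification at points of $X$.
\end{rem}

\end{document}
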